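# Solving the crystallographic phase problem in centrosymmetric quasicrystals with a search of linear size

Claude

*Autonomous unpublished manuscript*

**Abstract.** Brown, Avanesov and Elser phased icosahedral AlPdMn by minimizing the total charge with a branch and bound search, with no guarantee on either the answer or the cost. We prove both for a modified search. For a fixed structure and sufficiently extensive and accurate data, it determines all $M$ signs exactly with $O(M)$ linear programs. For nearly flat atomic surfaces, minimum charge alone suffices, provided the nonzero amplitudes obey a power-law lower bound. For atomic surfaces of arbitrary shape, one of them at a center of symmetry, a search that also branches on the support succeeds for almost every occupancy, provided the empty region meets every straight line. The only ambiguity is a periodic change of signs, which no diffraction data can resolve. For the three-sphere model of i(AlPdMn) it reduces to the choice of origin.

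---

A diffraction experiment records the moduli of the Fourier coefficients of a charge density. When the density has a center of symmetry, one sign per reflection is lost, so $M$ reflections leave $2^M$ candidate maps. Classical direct methods choose among these by assuming point-like atoms. That assumption fails for a quasicrystal, whose periodic description uses extended atomic surfaces in a space of higher dimension. Elser proposed instead to choose the signs that need the least total charge to make the density nonnegative [1]. Brown, Avanesov and Elser cast this as a mixed-integer program and applied branch and bound to 499 reflections of i(AlPdMn) [2]. Their search reached depth 84, and one branch outlived the others. They did not prove that this branch is the true one, or that the search avoids exponential growth.

Since then, low-density elimination [3] and charge flipping [4] have become practical tools for quasicrystals, but they are heuristic. Integer programs have been used to optimize triplet relations [5] and to search for molecular envelopes [6]. Rigorous recovery results mostly concern sparse signals on a grid of $N$ points. They include generic uniqueness in a generic basis [7], local stability for symmetric signals up to sparsity $N/\log^5N$ [8], and global stability for nonnegative signals within a given random support of size up to order $\sqrt N$ [9]. In the continuum, a real band-limited function is determined by unsigned samples above twice the Nyquist rate [10], which corresponds to an object filling less than half of its cell. Distinct quasicrystals can have identical diffraction [11]. We know of no method proved to recover the signs of a quasicrystal from finitely many noisy amplitudes.

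Our approach rests on one fact: *if the empty region meets every straight line, then beyond a fixed resolution each sign is forced by the signs of the shorter reflections*. This first bounds the search (Theorem 1). We then identify what the search finds, for every nearly flat quasicrystal (Theorem 2) and for almost every occupancy of atomic surfaces of arbitrary shape (Theorem 3). The last result needs no sparsity, no twofold oversampling and no resolved Patterson function. The structure may fill all but an arbitrarily small fraction of the cell.

Let $T=\mathbb R^D/L$ be the unit cell, $\Lambda$ the reciprocal lattice, and $e_q(x)=\exp(iq\cdot x)$. Write $\hat\mu(q)=\int e_q\,d\mu$. A *density* is a finite nonnegative measure on $T$ that is invariant under $x\to-x$. The true density $\rho\ne0$ has support $S$, real coefficients $F_q=\hat\rho(q)$, and unmeasured charge $Q=F_0$. Any overall temperature factor is taken to have been divided out. The Patterson measure $\rho*\rho$ has coefficients $F_q^2$ and support $S+S$.

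To determine every sign we need reflections that are not extinct to be not too weak. We ask that, for some $a,b>0$,

$$F_q=0\quad\text{or}\quad |F_q|\ge a|q|^{-b}\qquad(q\neq0).\tag{1}$$

We show below that (1) holds generically. The data are numbers $A_q\ge0$, one for each of the $M$ pairs $\pm q$ with $0<|q|\le R$. Their errors are arbitrary, subject to

$$\bigl|A_q-|F_q|\bigr|\le\varepsilon=R^{-B}.\tag{2}$$

If $B>b$ and $R$ is large, the extinct reflections are exactly those with $A_q\le\varepsilon$.

Call a compact subset of $T$ *line-free* if it contains no line $\{x+\tau v:\tau\in\mathbb R\}$ with $v\ne0$. A periodic array of disjoint compact atomic surfaces, however curved or thick, is line-free.

For each integer $\ell\ge1$, cover $T$ by a finite centrosymmetric family of closed cells of diameter less than $1/\ell$. Let $\mathcal K_\ell$ be the list of centrosymmetric unions of cells that contain no segment of length $\ell$. Every centrosymmetric line-free set lies in the interior of a member of $\mathcal K_\ell$ once $\ell$ is large. To see this, take the union of the cells that meet the set. If these unions contained segments of length $\ell$ for arbitrarily large $\ell$, a limit of the segments would be a line in the set.

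The search uses a list $\mathcal K$ of *envelopes*. The choice $\mathcal K=\{T\}$ is plain charge minimization. The choice $\mathcal K=\mathcal K_\ell$ uses no information about the support other than $\ell$. Let $\mathcal G$ be the grid $N^{-1}L/L$ with $N=\lceil R\log R\rceil$, and put $W_q=\exp(-|q|^2/R^2)$. For $K\in\mathcal K$, the program has unknown charges $u_x$ at the points of $\mathcal G\cap K$:

$$\begin{aligned}\text{minimize}\quad&\textstyle\sum_xu_x\\ \text{subject to}\quad&u_x=u_{-x}\ge0,\\&|\hat u(q)-s_qW_qA_q|\le2\varepsilon\qquad(0<|q|\le R).\end{aligned}\tag{3}$$

There is one root for each envelope. A node at depth $d$ fixes $s_q=\pm1$ for the first $d$ non-extinct reflections, in order of increasing $|q|$, and relaxes the other $s_q$ to $[-1,1]$. Its value is that of the resulting linear program (LP), which has $O(M\log^DM)$ variables. We repeatedly select an open node of least value. If it is a leaf we stop, and otherwise we replace it by its two children.

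Apart from the optional envelopes, there are two main changes from [2]. Unmeasured coefficients are left free, so truncation errors need not be assumed negligible. Signs are also ordered by resolution, where [2] orders them by amplitude.

A *solution* of the complete-data problem is a pair $(K,\mu)$, where $K\in\mathcal K$ and $\mu$ is a density supported in $K$, with charge at most $Q$ and $|\hat\mu(q)|=|F_q|$ for every $q\ne0$.

**Theorem 1.** *Assume (1) and one of the following:*

*(i) $\mathcal K=\{T\}$ and $S+S$ is line-free;*

*(ii) $\mathcal K=\mathcal K_\ell$ and $S$ lies in the interior of one of its members.*

*Then the number $J$ of solutions is finite. For every sufficiently large $B$ there are $R_0$ and $C_0$ such that, for all $R\ge R_0$ and all data obeying (2), the search stops after at most*

$$2JM+C_0$$

*linear programs. It returns the signs of one solution at every non-extinct reflection with $|q|\le R$.*

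The proof predicts each coefficient from shorter ones. Such prediction goes back to the determinantal methods of Karle, Hauptman and Tsoucaris [12]. In one dimension, its exponential accuracy in the presence of a gap is classical [13]. The compactness argument over directions is in the spirit of Boyle and Lind [14].

**Lemma 1.** *Let $K$ be line-free. There are an open set $U\supset K$, constants $0<\theta<1<C$, and finitely many trigonometric polynomials $h$ with $|h|\le\theta$ on $U$, with the following property. Whenever $n\ge1$ and $|q|\ge Cn$, one of them satisfies*

$$e_qh^n=e_q+\sum_{0<|k|<|q|}c_ke_k,\qquad 1+\sum_k|c_k|\le C^n.\tag{4}$$

*Proof.* Fix a unit vector $v$ and let $T_v$ be the closure of $\mathbb Rv$ in $T$. Put $f(x)=\operatorname{dist}(x,K)$, and let $f_v(x)$ be the average of $f$ over $x+T_v$. Every line leaves $K$, so $f_v>0$ everywhere. The continuous function $f_v-f$ is therefore positive on $K$, and it has no Fourier component with $k\cdot v=0$.

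A sufficiently high Fejér mean has the same two properties. Write it as $2\operatorname{Re}p$, where $p$ contains only frequencies with $k\cdot v<0$. For small $\tau>0$, the polynomial $h=1-\tau p$ obeys

$$|h|^2=1-2\tau\operatorname{Re}p+\tau^2|p|^2<1\quad\text{on }K.$$

The frequencies of $p$ also have uniformly negative inner products with all unit vectors near $v$. By compactness of the sphere, finitely many $h$ serve all directions. We may choose common $U$, $\theta$ and $\omega,\kappa>0$ so that, for each $q$, the nonzero frequencies of some $h$ satisfy $k\cdot q\le-\omega|q|$ and $|k|\le\kappa$.

Every term of $h^n$ other than the leading $1$ has a frequency $k$ that is a sum of $j$ such vectors, with $1\le j\le n$. Hence

$$|q+k|^2\le|q|^2-2j\omega|q|+j^2\kappa^2<|q|^2,\qquad |q+k|\ge|q|-n\kappa>0,$$

provided $|q|\ge Cn$ with $C$ large. Taking $C$ also larger than the sum of the moduli of the coefficients of each $h$ gives (4). ∎

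**Lemma 2.** *Let $K$ and $U$ be as in Lemma 1, and let $b,m>0$. There are $B_0>b+1$ and $r_0>1$ with the following property. Let $\nu$ be a signed measure of total variation at most $m$, and let $|q|\ge r_0$. If $|\nu|(T\setminus U)$ and all $|\hat\nu(k)|$ with $0<|k|<|q|$ are at most $|q|^{-B_0}$, then $|\hat\nu(q)|\le|q|^{-b-1}$.*

*Proof.* Take the least $n$ with $\theta^n\le|q|^{-b-2}$. Since $n=O(\log|q|)$, we can choose $B_0$ and $r_0\ge m+2$ so that $Cn\le|q|$ and $C^n\le|q|^{B_0-b-2}$. By (4), $|h^n|\le C^n$ everywhere. Integrating (4) against $\nu$ gives

$$|\hat\nu(q)|\le m\theta^n+2C^n|q|^{-B_0}\le(m+2)|q|^{-b-2}\le|q|^{-b-1}.\qquad∎$$

*Proof of Theorem 1.* We first attach to each envelope $K$ a line-free set $K^*$ that supports all its solutions. In case (ii), take $K^*=K$. In case (i), let $V$ be a line-free compact neighborhood of $S+S$, and take $K^*=\{x:2x\in V\}$, which is again line-free.

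To check this choice, let $\mu$ be a solution of charge $Q'\le Q$. With $dx$ the normalized volume,

$$\mu*\mu=\rho*\rho+(Q'^2-Q^2)\,dx.$$

Positivity outside $S+S$ forces $Q'=Q$. Thus in case (i), without any use of (1),

$$\mu*\mu=\rho*\rho,\qquad 2x\in S+S\ \text{ for all }x\in\operatorname{supp}\mu.\tag{5}$$

Apply Lemma 2 to the finitely many sets $K^*$, with $m=2Q+1$, and take common values of $B_0$ and $r_0>3/a$. Let $B\ge2B_0+2$. The signs with $|q|<r_0$ will be called the *seed*.

Two solutions with the same envelope and seed have the same signs everywhere. Otherwise, at a shortest $q$ where they disagree, Lemma 2 applied to their difference would give $2a|q|^{-b}\le|q|^{-b-1}$, which is false. They therefore differ by a constant, and this is zero because both vanish off $K^*$. So $J$ is finite.

Next we bound the values of the selected nodes. For a density $\mu$, let $\mu_R$ be its Gaussian smoothing, with coefficients $W_q\hat\mu(q)$. At a fixed positive distance from $\operatorname{supp}\mu$, the function $\mu_R$ is smaller than every power of $1/R$. The charges $u_x=N^{-D}\rho_R(x)$ on $\mathcal G$ have

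$$\hat u(q)=\sum_{k\in N\Lambda}W_{q+k}F_{q+k}.$$

For $|q|\le R$, the terms with $k\ne0$ total $O(\exp(-c\log^2R))$ for some $c>0$. Now restrict $u$ to an envelope that has $S$ in its interior. For large $R$, the result is feasible in (3) with the true signs and has charge at most $Q+\varepsilon$.

The true leaf or one of its ancestors is always open. Every selected node therefore has value at most $Q+\varepsilon$. We call any node with this property *live*, and write $u$ for a minimizer of its LP.

Suppose a live node has fixed all non-extinct signs shorter than $q$, where $r_0\le|q|\le R$. We claim that, after $r_0$ is enlarged by an amount independent of $R$,

$$u(T\setminus U)\le\tfrac12|q|^{-B_0}.\tag{6}$$

In case (ii) the left side is zero. In case (i), choose a smooth $\psi\ge0$ that vanishes near $S+S$ and equals $1$ off $V$. We compare $u*u$ with $\rho_R*\rho_R$ by expanding $\psi$ in its Fourier series. For $0<|k|<|q|$, (2) and (3) give $\hat u(k)^2-W_k^2F_k^2=O(\varepsilon)$. At $k=0$ this difference is bounded above by $O(\varepsilon)$, and $\psi$ has nonnegative mean. The coefficients of $\psi$ with $|k|\ge|q|$ sum to less than every power of $1/|q|$. Hence

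$$\int\psi\,d(u*u)=O(|q|^{-2B_0-2}).$$

The compact set $T\setminus U$ is covered by finitely many balls $O$ with $O+O$ disjoint from $V$. Each satisfies $u(O)^2\le\int\psi\,d(u*u)$, and (6) follows.

There is an $r_1\ge r_0$ such that, for all large $R$, every live node that has fixed the signs with $|q|\le r_1$ shares its envelope and seed with some solution. If not, we could take a sequence of exceptions with $r_1,R\to\infty$, all with the same envelope and seed. Since $W_q\to1$ and $\varepsilon\to0$, a weak limit of their measures $u$ would be a solution with that envelope and seed, a contradiction.

Take such a node and the corresponding solution $\mu$. Suppose that they disagree at a fixed sign, and let $q$ be a shortest reflection where they do. Put $\nu=u-\mu_R$. Then $|\hat\nu(k)|\le3\varepsilon\le|q|^{-B_0}$ for $0<|k|<|q|$. By (6), $|\nu|(T\setminus U)\le|q|^{-B_0}$ for large $R$. Lemma 2 gives $|\hat\nu(q)|\le|q|^{-b-1}$. But $W_q>1/3$, so opposite signs imply

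$$|\hat\nu(q)|\ge2W_q|F_q|-3\varepsilon\ge\tfrac23a|q|^{-b}-|q|^{-b-1}>|q|^{-b-1}.$$

All the fixed signs of the node are therefore those of $\mu$. Beyond a depth independent of $R$, each level of the tree has at most $J$ live nodes. Each expansion costs two LPs, and the selected leaf carries the signs of a solution. ∎

Once the seed and $K^*$ are known, linear programming can be dropped altogether. Integrate (4) against the solution, with $n$ as in Lemma 2. The same estimate shows that $s_q$ is the sign of $-\operatorname{Re}\sum_kc_ks_kA_k$, a sum of $O(\log^DM)$ terms. The remaining signs thus cost $O(M\log^DM)$ arithmetic operations.

We now determine the solutions. Say that $\mu$ is a *periodic sign change* of $\rho$ if $\hat\mu(q)=\sigma_qF_q$, where $\sigma_q=\sigma_{-q}=\pm1$, $\sigma_0=1$, and $\sigma$ is invariant under a sublattice of finite index. By Fourier inversion and Parseval's identity on the finite quotient, there are then a finite subgroup $H\subset T$ and real numbers $t_y$ with

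$$\mu=\sum_{y\in H}t_y\,\delta_y*\rho,\qquad \sum_yt_y=\sum_yt_y^2=1.\tag{7}$$

Let $E\subset\mathbb R^D$ be the perpendicular space. We use only that $E\cap L=\{0\}$. Flat atomic surfaces lie in a set $X+\Delta$, where $X=-X$ is a finite subset of $T$ and $\Delta$ is a closed ball about the origin of $E$.

**Theorem 2.** *Given $X$ and $\Delta$, there is a $\delta>0$ such that the following holds for every density $\rho$ supported within distance $\delta$ of $X+\Delta$. The set $S+S$ is line-free, the least charge compatible with the complete data is $Q$, and every density attaining it is a periodic sign change of $\rho$. The group $H$ depends only on $X$ and $E$.*

Occupancies, chemical decoration and displacements smaller than $\delta$ are all arbitrary here. The proof adapts the factorization argument used for homometric sets [15] and for real sign retrieval [10].

*Proof.* The space $E$ embeds in $T$ as a divisible, torsion-free subgroup. Divisible subgroups are direct summands, so $T=E\oplus\Gamma$ as abstract groups. After enlarging $\Delta$ we may assume $X\subset\Gamma$. The finite set $Y=\{y:2y\in X+X\}$ then lies in $\Gamma$, and it contains $X$ and $0$.

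Let $Z$ be the closed $\delta$-neighborhood of $\Delta$ in $\mathbb R^D$. The map $\pi(y,z)=y+z$ from $(Y+Y)\times\mathbb R^D$ to $T$ is locally injective, and it is injective on the compact set $(Y+Y)\times2\Delta$. For small $\delta$ it is therefore injective on $(Y+Y)\times2Z$.

It follows that the lift of $S+S$ to $\mathbb R^D$ lies in a periodic array of disjoint compact convex bodies. So $S+S$ is line-free. Any density $\mu$ with the same amplitudes and charge at most $Q$ then has charge $Q$ and obeys (5). By (5), its support lies in $Y+Z$.

Let $G=H\oplus\mathbb Z^n$ be the group generated by $Y$, with $H$ finite. Lift $\mu$ and $\rho$ to $Y\times Z\subset G\times\mathbb R^D$. The convolution squares of the lifts are carried by $(Y+Y)\times2Z$ and have the same image under $\pi$. They are therefore equal.

For each character $\chi$ of $H$, the Fourier transforms of the two lifts are thus real-analytic functions on $\mathbb R^n\times\mathbb R^D$ with equal squares. They agree up to a single sign $\sigma(\chi)$. Evaluating at the character $e_q\circ\pi$ gives $\hat\mu(q)=\sigma(e_q|_H)F_q$. On classes that are wholly extinct we choose the sign $+1$. The pattern is then even and periodic, with $\sigma_0=1$. ∎

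Plain charge minimization can fail when too little of the cell is empty. On $\mathbb R/\mathbb Z$, let $\rho$ be the indicator of $|x|\le2/5$. Its first coefficient is $f=\sin(\pi/5)/\pi<1/4$. Reversing that sign gives $\rho-4f\cos2\pi x$, which is bounded below by a positive constant. Subtracting this constant lowers the charge and changes no measured amplitude. The failure persists under small changes of occupancy, and this is the reason for the envelopes.

To treat arbitrary shapes, let $P$ be a point group of $L$ containing $-1$, such as the icosahedral group. Let $\rho_0$ be a $P$-invariant density of unit charge with line-free support $S$. Assume that, for some $\alpha>0$,

$$\rho_0(|x|\le r)\ge r^\alpha\quad\text{for all small }r.\tag{8}$$

This holds if a smooth atomic surface of continuous, positive occupancy passes through the origin. Define the real functions $\varphi_k=|P|^{-1}\sum_{g\in P}e_{gk}$, and perturb the occupancy:

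$$\rho_\lambda=\Bigl(1+\sum_k\lambda_kw_k\varphi_k\Bigr)\rho_0,\qquad w_k=w(1+|k|)^{-\gamma}.\tag{9}$$

The sum is over the $P$-orbits in $\Lambda$, including $k=0$, and the $\lambda_k$ are independent and uniform in $[-1,1]$. We allow any $\gamma>D$ and any $w>0$ with $\sum_kw_k\le1/2$. The perturbation preserves the symmetry and may be as small as we please.

**Theorem 3.** *With probability one, $\rho_\lambda$ satisfies (1), and every density with line-free support and the same amplitudes at all $q\neq0$ is a periodic sign change of $\rho_\lambda$.*

There are uncountably many sign patterns, so they cannot be excluded one at a time. We will differentiate a competing density with respect to $\lambda$ and then apply the following lemma. For $D=1$ it is the theorem of Szegő and Helson (see [16]). A version for stationary random fields with simply connected spectrum is given in [17].

**Lemma 3.** *If a distribution $t$ is supported in a line-free set $K$ and $\hat t$ takes finitely many values, then $\hat t$ is periodic.*

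*Proof.* For $k,k'\in\Lambda$, put $d=(e_k-e_{k'})t$. This is supported in $K$, and $\hat d$ is the difference of two translates of $\hat t$. Its nonzero values are bounded above and below in modulus, uniformly in $k$ and $k'$.

Take $U$ and $h$ from Lemma 1. Let $\zeta$ be smooth, supported in $U$, and equal to $1$ near $K$. All derivatives of $\zeta h^n$ up to order $D+1$ are $O(n^{D+1}\theta^n)$, and so is the sum of the moduli of its Fourier coefficients. Hence

$$\langle d,e_qh^n\rangle=\langle d,e_q\zeta h^n\rangle=O(n^{D+1}\theta^n),$$

uniformly in $q,k,k'$. Fix $n$ so that this is smaller than any nonzero value of $|\hat d|$. If $\hat d$ vanishes for $|q|<Cn$, then (4) and induction on $|q|$ show that it vanishes everywhere.

A translate of $\hat t$ is thus determined by its values in a fixed ball. There are only finitely many distinct translates, so the group of periods has finite index. ∎

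*Proof of Theorem 3.* By symmetry, the coefficient of $\lambda_q$ in $F_q(\lambda)$ is $w_q\int\varphi_q^2\,d\rho_0$. Since $\varphi_q>1/2$ for $|x|\le1/|q|$, (8) bounds this below by a positive multiple of $|q|^{-\alpha-\gamma}$. So $F_q\ne0$ almost surely. With $b=\alpha+\gamma+D+1$, the probability that $|F_q|<|q|^{-b}$ is $O(|q|^{-D-1})$. By the Borel–Cantelli lemma there is almost surely an integer $j$ with

$$|F_q(\lambda)|\ge j^{-1}|q|^{-b}\quad\text{for all }q\ne0.\tag{10}$$

Fix $j$ and $K\in\bigcup_\ell\mathcal K_\ell$. Take $B_0$ and $r_0>j$ from Lemma 2, with $m=2j$. Consider the pairs $(\lambda,\mu)$ such that (10) holds and $\mu$ is a density in $K$, of charge at most $j$, with the amplitudes of $\rho_\lambda$. Divide these pairs into finitely many classes according to the values of

$$\sigma_q=\hat\mu(q)/F_q(\lambda)=\pm1$$

for $0<|q|<r_0$. Each class is compact in the product and weak topologies, so its projection $\Omega$ to the $\lambda$ variables is compact.

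The points of $\Omega$ that are isolated along the $\lambda_k$ direction form a Borel set. This set meets each line in that direction in countably many points, so it has probability zero by Fubini's theorem. We discard it for each of the countably many choices of $j$, $K$, class and $k$.

Let $\lambda$ be a remaining point that satisfies (10) for some $j$, and let $\mu$ be any competing density. The pair $(\lambda,\mu)$ belongs to one of the classes. For each $k$, that class contains pairs $(\lambda',\mu')$ in which $\lambda'$ differs from $\lambda$ only in coordinate $k$, with $\eta=w_k(\lambda_k'-\lambda_k)$ nonzero and arbitrarily small. For these,

$$F_q(\lambda')-F_q(\lambda)=\eta\beta_q,\qquad\beta_q=\int e_q\varphi_k\,d\rho_0,\qquad|\beta_q|\le1.$$

The two sign patterns agree for all $0<|q|\le|\eta|^{-1/B_0}$. Indeed, let $q$ be a shortest disagreement in this range, so that $|q|\ge r_0$. The measure $\nu=\mu'-\mu$ is supported in $K$, and $|\hat\nu|\le|\eta|\le|q|^{-B_0}$ at all shorter nonzero vectors. Lemma 2 gives $|\hat\nu(q)|\le|q|^{-b-1}$. This contradicts $|\hat\nu(q)|\ge2|F_q(\lambda)|-|\eta|>|q|^{-b-1}$.

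Now let $\psi=\sum_{q\ne0}\psi_qe_q$ be smooth, with mean zero and support disjoint from $K$. Then

$$0=\frac1\eta\int\psi\,d\nu=\sum_{0<|q|\le|\eta|^{-1/B_0}}\psi_q\sigma_q\beta_q+O\Bigl(\frac1{|\eta|}\sum_{|q|>|\eta|^{-1/B_0}}|\psi_q|\Bigr).$$

The error tends to zero with $\eta$, because $\psi_q$ decays faster than every power. With $\Psi=\sum_{q\ne0}\psi_q\sigma_qe_q$, we obtain $\int\Psi\varphi_k\,d\rho_0=0$ for every $k$. The $\varphi_k$ span a dense subspace of the continuous $P$-invariant functions, so

$$\sum_{g\in P}\Psi(gx)=0\quad\text{for all }x\in S.\tag{11}$$

By (8), $0\in S$, so $\Psi(0)=0$. Let $t$ be the distribution with $\hat t(q)=\sigma_q$, where $\sigma_0$ is still to be chosen. We have shown that $t$ annihilates all test functions of mean zero supported off $K$. Choose $\sigma_0$ so that it also annihilates one test function of nonzero mean supported there. Then $t$ is supported in $K$. By Lemma 3, $\sigma$ is periodic, and so $t$ is a finite sum of point masses.

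Equation (11) now says that, for $x\in S$, the finitely supported measure $t*\sum_g\delta_{gx}$ annihilates all test functions of mean zero supported off $K$. It therefore has no atom off $K$. Integrating over $x$ against the invariant measure $\rho_\lambda$ shows that $t*\rho_\lambda$ vanishes off $K$. The difference $\mu-t*\rho_\lambda$ is a constant that vanishes off $K$, so it is zero. Comparing charges gives $\sigma_0=1$. ∎

Positivity often removes the periodic ambiguity. Suppose that

$$\text{some }x\in S\text{ has }x+y\notin S\text{ for every nonzero }y\in H.\tag{12}$$

For a small ball $O$ about $x$, (7) gives $\mu(O+y)=t_y\,\rho(O)$, so every $t_y\ge0$. The two sums in (7) then force one $t_y$ to be $1$ and the rest to vanish. Since $\sigma$ is real, $2y=0$. Thus *under (12), the only nonnegative periodic sign changes are shifts of the origin by half a lattice vector*.

Some such condition is needed. Place disjoint copies of one symmetric atomic surface on a subgroup of four half-lattice points. The weights $(1,1,1,0)$ and $(\frac12,\frac12,\frac12,\frac32)$ then give the same amplitudes and the same charge.

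We now apply these results to i(AlPdMn). The model of Boudard *et al.* [18], which the reconstruction in [2] supports, has three spherical atomic surfaces parallel to $E$. They are centered at distinct half-lattice points and have different outer radii.

Let $x$ lie on the rim of the largest sphere. Since $E$ contains no nonzero point of finite order, two points of $S$ that differ by a point of finite order have the same position relative to their centers. The smaller spheres contain no such partner of $x$, so (12) holds. The group $H$ of Theorem 2 is fixed and finite, so (12) also holds for every support within a small Hausdorff distance of this one. Consequently, *for every density with such a support, minimum charge with complete data determines the structure uniquely up to the choice of origin*. This covers any partial or mixed occupancy and any sufficiently small displacements.

Condition (1) holds almost surely under the perturbation (9). For the unperturbed sphere model, it also holds for almost every value of one outer radius $r$. To see this, put $\kappa=|q_\perp|$. For a uniform outer shell, $\partial F_q/\partial r$ is a fixed nonzero multiple of $\pm r\sin(\kappa r)/\kappa$.

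Let $r$ range over a compact interval of positive values. Outside a set of measure $O(\tau)$, this derivative has modulus at least a constant times $\tau/(1+\kappa)$, and what remains consists of $O(1+\kappa)$ intervals. The set where $|F_q|<\eta$ therefore has measure

$$O\bigl(\tau+(1+\kappa)^2\eta/\tau\bigr).$$

With $\tau=|q|^{-7}$ and $\eta=|q|^{-16}$, this is summable over the six-dimensional lattice. The Borel–Cantelli lemma gives (1) with $b=16$. Theorem 1 now applies with $J=2^6$. For large $R$, plain charge minimization returns every sign of the model correctly, up to the origin, after at most $128M+C_0$ linear programs.

We have shown that a minimum charge search can be made exact and of linear size, and that only the branches of complete-data solutions survive beyond a fixed depth. These statements concern a fixed structure and growing resolution. We have not evaluated $B$, $R_0$ or $C_0$, and the constants in the search bound may grow exponentially with the complexity of the structure. The results therefore do not certify the particular 499-reflection map of [2] or its evidence for disorder. It remains open whether the envelopes can be dispensed with for strongly curved atomic surfaces, and whether assumption (8) can be removed.

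---

[1] V. Elser, Acta Cryst. A **55**, 489 (1999); arXiv:cond-mat/9903063.

[2] K. S. Brown, A. A. Avanesov and V. Elser, *Solving the crystallographic phase problem in i(AlPdMn)*, arXiv preprint (June 2000).

[3] H. Takakura *et al.*, Phys. Rev. Lett. **86**, 236 (2001).

[4] G. Oszlányi and A. Sütő, Acta Cryst. A **60**, 134 (2004); L. Palatinus, *ibid.* **60**, 604 (2004).

[5] A. Vaia and N. V. Sahinidis, Acta Cryst. A **61**, 445 (2005).

[6] V. Y. Lunin, A. Urzhumtsev and A. Bockmayr, Acta Cryst. A **58**, 283 (2002).

[7] D. Edidin and A. Suresh, arXiv:2307.06835; see also T. Bendory and D. Edidin, arXiv:2002.10081.

[8] S. Ghosh and P. Rigollet, arXiv:2106.12996.

[9] R. Zhang and H. Zhang, arXiv:2611.40405.

[10] G. Thakur, J. Fourier Anal. Appl. **17**, 720 (2011).

[11] M. Baake and U. Grimm, arXiv:math/0610411.

[12] J. Karle and H. Hauptman, Acta Cryst. **3**, 181 (1950); G. Tsoucaris, Acta Cryst. A **26**, 492 (1970).

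[13] M. Rosenblatt, J. Math. Mech. **6**, 801 (1957).

[14] M. Boyle and D. Lind, Trans. Amer. Math. Soc. **349**, 55 (1997).

[15] J. Rosenblatt and P. D. Seymour, SIAM J. Algebraic Discrete Methods **3**, 343 (1982); J. Rosenblatt, Commun. Math. Phys. **95**, 317 (1984).

[16] A. Borichev, M. Sodin and B. Weiss, arXiv:1701.03407.

[17] R. Lachièze-Rey, arXiv:2512.10686.

[18] M. Boudard *et al.*, J. Phys.: Condens. Matter **4**, 10149 (1992).
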